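\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\lp}{<_+}
\newcommand{\Sup}{\mathrm{Super}}

\title{Straight bases beyond row-convex shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor gave a characteristic-free basis and a two-row straightening
algorithm for the super-Schur modules of row-convex shapes. We extend his
theorem to \emph{nearly row-convex} shapes and prove that this is its exact
range: up to permuting columns, no other shape has a basis of tableaux which
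is defined by two-row conditions and has distinct initial monomials. Dropping
these two requirements, we construct triangular $\Z$-bases of tableaux and
branching filtrations for all northwest shapes and all forests, over every
signed alphabet. Finally, we show that no characteristic-free basis theorem
holds for all shapes. For each prime $p$, the Specht module of almost every
shape has smaller dimension in characteristic $p$ than in characteristic zero.
\end{abstract}

\section{Introduction}

The Schur and Weyl modules of Akin, Buchsbaum and Weyman \cite{ABW} are
defined for any finite set of cells $D$. They are spanned by elements indexed
by the tableaux of shape $D$, and one would like to select a basis from these.
Taylor \cite{Ta} did so when $D$ is \emph{row-convex}, meaning that every row
is an interval. His straight tableaux give a basis in every characteristic and
for every signed alphabet. They have distinct initial monomials, they are
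recognized by inspecting two rows at a time, and an algorithm acting on two
rows at a time expands any tableau in terms of them.

Parts of this are known for other shapes. For the $\%$-avoiding shapes, which
include the northwest shapes and hence the row-convex ones, Reiner and
Shimozono \cite{RS} determined the characters, and standard monomial theory
\cite{LM,LLM} gives bases of the Schur modules. Magyar \cite{Ma} showed by
Frobenius splitting that the modules of northwest shapes commute with base
change. Over the complex numbers, Liu treated the Specht and Schur modules of
forests \cite{Li1} and the Specht modules of all completely branching shapes
\cite{Li2}. Anderson \cite{An} constructed filtrations of flagged Schur
modules for a class containing the Rothe diagrams. On the negative side,
Hodges \cite{Ho} has recently given counterexamples concerning Schubert
filtrations. To our knowledge it has remained open whether the dimension for
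a general shape depends on the characteristic; see for instance \cite{Gr}.

We prove three results.

First, we find all shapes for which the whole of Taylor's theorem holds. Call
a shape \emph{nearly row-convex} if each row has at most one gap, and every row
passing through the gap of another row contains that row.
Theorem~\ref{straight-basis} extends the straight basis and the algorithm to
these shapes. Theorem~\ref{converse} is the converse, for arbitrary term orders.

Second, a basis of tableaux in echelon form with pivots $\pm1$ exists much more
widely. Theorem~\ref{peeled-basis} gives one for every northwest shape and
every forest, over $\Z$ and for every signed alphabet. Forests need not be
$\%$-avoiding. Corollary~\ref{branching} gives branching filtrations for these
shapes, of the kind conjectured by Reiner and Shimozono and obtained in
\cite[\S8]{Ta} in the row-convex case.

Third, the statement one would most like, a characteristic-free basis for
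every shape, is false. For each prime $p$, Theorem~\ref{torsion} gives shapes
with $2p+3$ columns whose Specht modules drop in dimension modulo $p$.
Corollary~\ref{random} shows that almost all shapes do so.

Section~\ref{s:modules} fixes notation. Sections~\ref{s:straight}
and~\ref{s:algorithm} construct the straight basis, and
Section~\ref{s:converse} proves the converse. Sections~\ref{s:peel}
and~\ref{s:torsion} contain the other two results and depend only on
Section~\ref{s:modules}.

\section{Super-Schur modules}\label{s:modules}

We use the letterplace notation of \cite{GRS,Ta}. An \emph{alphabet} $L$ is a
totally ordered set of letters, each positive or negative. It is finite except
in Section~\ref{s:converse}. Write $a\lp b$ if $a<b$, or if $a=b$ is positive.
The $\Z$-algebra $\Sup(L)$ has a generator $(a|c)$ for each letter $a$ and each
positive integer $c$. It is the tensor product of the polynomial algebra on the
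generators with $a$ negative and the exterior algebra on those with $a$ positive.

A \emph{shape} $D$ is a finite list of \emph{rows}, each a finite set of
positive integers called \emph{columns}. Its cells are the pairs $(R,c)$ with
$c\in R$, and $D^t$ is its transpose. For $R=\{c_1<\dots<c_k\}$ and a word
$w=w_1\cdots w_k$, put
\[
[w|R]=\frac1{w!}\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,
(w_1|c_{\sigma(1)})\cdots(w_k|c_{\sigma(k)}),
\]
where $w!$ is the product of the factorials of the multiplicities of the
positive letters in $w$. Up to sign, this is the element used in \cite{Ta}, and
it does not depend on the order of $w$. It is zero if a negative letter is
repeated. If $L$ is negative, it is a minor of the generic matrix $X=((a|c))$.

A \emph{tableau} $T$ fills the cells of $D$ with letters, and $[T]$ is the
product of the elements $[w|R]$ given by its rows. The \emph{super-Schur
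module} $S^D(L)$ is the $\Z$-span of all $[T]$. It is a Schur module when $L$
is negative and a Weyl module when $L$ is positive. If $L$ is negative and has
as many letters as $D$ has cells, the part of degree one in each letter is the
\emph{Specht module}. Permuting rows or columns gives isomorphic modules.

The \emph{column content} $m(T)$ is the formal commutative product of the
symbols $(a|c)$, one for each entry $a$ in each column $c$. We say that it
\emph{vanishes} if a positive letter is repeated in a column. Otherwise we
identify it, up to sign, with a monomial of $\Sup(L)$. If no row of $T$ repeats
a negative letter, then
\begin{equation}\label{expand}
[T]=\sum\pm\, m(T'),
\end{equation}
summed over the distinct tableaux $T'$ obtained by rearranging each row of $T$.

A \emph{term order} is a total order $\prec$ on formal monomials which is
compatible with multiplication. As in \cite{Ta}, the \emph{initial monomial} of
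a polynomial is its smallest one. The order is \emph{diagonal} if
$(a|c)(b|d)\prec(b|c)(a|d)$ whenever $a<b$ and $c<d$. A tableau is
\emph{row-standard} if its rows are $\lp$-increasing. For a diagonal order and
row-standard $T$, the term $m(T)$ is strictly smaller than all the other terms
of \eqref{expand}.

\begin{definition}
A set $\mathcal T$ of tableaux is \emph{triangular} if it can be ordered so
that the coefficients of $m(T')$ in $[T]$, for $T,T'\in\mathcal T$, form a
triangular matrix with diagonal entries $\pm1$. It is a \emph{triangular basis}
if, in addition, the elements $[T]$ span $S^D(L)$.
\end{definition}

A triangular set spans a direct summand of $\Sup(L)$ and stays independent
over every field. In particular, it is a basis as soon as its size is at least
the rank of $S^D(L)$.

When a tableau is understood, $A_c$ denotes its entry in row $A$ and column
$c$. The \emph{predecessor} $A_{c^-}$ is the previous entry in that row, or
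$-\infty$ if there is none. We shall need only the two-row case of Taylor's
theorem.

\begin{theorem}[{\cite[\S\S4--5]{Ta}}]\label{taylor}
Let $D$ be row-convex, with the right ends of its rows weakly decreasing from
top to bottom. Consider the row-standard tableaux in which
$A_{c^-}\lp B_c\lp A_c$ never holds for a row $A$ above a row $B$. They give a
$\Z$-basis of $S^D(L)$, and an explicit algorithm expands any $[T]$ in this basis.
\end{theorem}

The following inclusion goes back to James and Peel \cite{JP}.

\begin{lemma}\label{merge}
Let $L$ be negative, and let $D'$ be obtained from $D$ by replacing two rows
$A,B$ with $A\cup B$ and $A\cap B$. Then $S^{D'}(L)\subseteq S^D(L)$.
\end{lemma}
\begin{proof}
Take sets of letters $I,J$ of sizes $|A\cup B|$ and $|A\cap B|$, and consider
\[
\det\begin{pmatrix}X_{I,A}&X_{I,B}\\0&X_{J,B}\end{pmatrix}.
\]
Laplace expansion writes this as a sum of terms $\pm[I'|A][J'|B]$. On the other
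hand, subtracting the first copy of each column in $A\cap B$ from the second
shows that it equals $\pm[I|A\cup B][J|A\cap B]$.
\end{proof}

\section{Nearly row-convex shapes and straight tableaux}\label{s:straight}

\begin{definition}
A \emph{gap} of a row $B$ is a column $y\notin B$ with $\min B<y<\max B$. A
shape is \emph{nearly row-convex} if each row $B$ has at most one gap, and every
row containing a gap of $B$ contains $B$.
\end{definition}

\begin{example}
The shape with rows $\{4,5\}$, $\{2,3,4\}$, $\{2,4\}$, $\{1,2\}$ is nearly
row-convex. No permutation of the columns makes it row-convex. Indeed, the
columns $1,2,4,5$ would have to be consecutive in this order or its reverse,
and this leaves no place for $3$.
\end{example}

The class is closed under deleting rows, repeating rows and deleting empty
columns. In this section and the next, $D$ is nearly row-convex and has no
empty columns. We list its rows by decreasing right end, breaking ties by
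decreasing size. Thus, if $A$ is above $B$, no gap of $A$ lies in $B$.

Suppose $A$ is above $B$ and both contain $c$. We say that $B$ \emph{has
priority} in column $c$ if $A$ contains a gap of $B$ to the right of $c$.
Otherwise $A$ has priority.

\begin{definition}\label{def-straight}
A row-standard tableau has a \emph{flippable inversion} in rows $A$ above $B$
and column $c$ if either
\begin{enumerate}
\item[(i)] $A$ has priority and $A_{c^-}\lp B_c\lp A_c$, or
\item[(ii)] $B$ has priority and $A_c\lp B_c\lp A_{c+1}$.
\end{enumerate}
It is \emph{straight} if it has no flippable inversion.
\end{definition}

For row-convex shapes this is Taylor's definition. A positive letter repeated
in a column gives a flippable inversion, so $m(T)$ does not vanish when $T$ is
straight.

Define the \emph{key} of a cell to be the gap of its row if that gap lies to
the right of the cell, and $\infty$ otherwise. Priority orders the cells of a
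column by increasing key, and from top to bottom among equal keys. To see this,
let $A$ be above $B$. There is nothing to check if the cell of $B$ has key
$\infty$, so let it have key $y$. If $y\in A$, then $A$ contains the interval
from $\min B$ to $\max B$, and its key exceeds $y$. If $y\notin A$, then $y$ is
also the gap of $A$. In particular, priority is a total order in each column.

Let $\operatorname{inv}(T)$ count the pairs of cells in a common column in
which the cell with priority has the strictly larger entry.

\begin{lemma}\label{flip}
Suppose that $m(T)$ does not vanish and that $T$ has a flippable inversion in
rows $A,B$. Then exchanging the entries of these rows in suitable columns gives
a row-standard tableau with smaller $\operatorname{inv}$.
\end{lemma}
\begin{proof}
The entrywise minimum and maximum of two $\lp$-increasing sequences are again
$\lp$-increasing.

In case (i), the columns $d\ge c$ of $B$ form an initial segment of the columns
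$d\ge c$ of $A$. In each of them give $A$ the smaller entry. Entries of $A$ only
decrease and entries of $B$ only increase. So the only comparison left to check
is $A_{c^-}\lp B_c$, which is assumed.

In case (ii), give $B$ the smaller entry in each column from $\min B$ to $c$.
The only comparison left to check is $B_c\lp A_{c+1}$, which is again assumed.

Every exchange moves the smaller entry to the cell with priority, and an
exchange does occur in column $c$.
\end{proof}

\begin{lemma}\label{greedy}
Let $M$ be a multiset of letters and let $p_1,\dots,p_k\in L\cup\{-\infty\}$.
At most one submultiset $Q\subseteq M$ can be listed as $q_1,\dots,q_k$ so that,
for each $i$, we have $p_i\lp q_i$ and no $u\in M-Q$ satisfies $p_i\lp u<q_i$.
The same holds with the order on $L$ reversed.
\end{lemma}
\begin{proof}
Suppose that $Q\ne Q'$ both qualify. Let $u$ be the least letter whose
multiplicities differ, and say that $Q'$ has more copies. Then $u\in M-Q$, so
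\[
\#\{i:q_i\le u\}\ \ge\ \#\{i:p_i\lp u\}\ \ge\ \#\{i:q'_i\le u\}.
\]
This contradicts the choice of $u$.
\end{proof}

\begin{theorem}\label{unique}
A straight tableau of shape $D$ is determined by its column content.
\end{theorem}
\begin{proof}
We recover the entries in order of increasing key. Fix a key $y$ and suppose
that all entries with smaller key are known. Call the other cells \emph{open}.
The multiset of open entries in each column is known.

It suffices to find, in each column, the multiset of entries with key $y$.
Any two such cells in a column are governed by (i). So Lemma~\ref{greedy} with
$k=1$ then recovers their entries one at a time, taking columns from left to
right and each column from top to bottom. For $y=\infty$ these multisets are
already known.

Let $y$ be finite. Let $\mathcal A$ be the set of rows containing $y$, and
$\mathcal B$ the set of rows with gap $y$. All these rows extend beyond $y$. Any
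other row meeting a column $c<y$ ends before $y$. It therefore lies below them,
and its cell in column $c$, if open, has key $\infty$.

For $c<y$, let $Q_c$ be the multiset of entries in the open cells of
$\mathcal A\cup\mathcal B$ in column $c$. The predecessors of these cells
consist of $Q_{c-1}$, some known entries, and some copies of $-\infty$. By the
last paragraph, (i) governs the comparison of these cells with all other open
cells of the column. Hence Lemma~\ref{greedy} determines $Q_1,\dots,Q_{y-1}$ in turn.

Now move leftward from column $y$, whose entries all belong to $\mathcal A$.
If $c<y$ lies in a row of $\mathcal B$, then every row of $\mathcal A$ has open
cells in columns $c,\dots,y$. By (ii) and the reversed form of
Lemma~\ref{greedy}, the multiset of entries of $\mathcal A$ in column $c$ is
determined by $Q_c$ and the multiset of entries of $\mathcal A$ in column $c+1$.
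The rest of $Q_c$ is the multiset of entries with key $y$.
\end{proof}

\section{A straightening algorithm}\label{s:algorithm}

Fix a diagonal term order. By Theorem~\ref{unique}, the straight tableaux have
distinct initial monomials and form a triangular set. To prove that they span,
we close the gap in two rows and apply Taylor's algorithm.

\begin{lemma}\label{two-rows}
Let $U$ be a row-standard filling of two rows $A$ above $B$ of $D$. Then $[U]$
is an integer combination of elements $[S]$, where each $S$ is a straight
filling of these rows and either $m(S)\succ m(U)$, or $S$ is obtained from $U$
by the exchanges of Lemma~\ref{flip}.
\end{lemma}
\begin{proof}
Delete the columns outside $A\cup B$. Then $A$ has no gap. If $B$ has none
either, Theorem~\ref{taylor} expands $[U]$ in straight fillings.

Otherwise $B$ has a gap $y\in A$. Permute the columns by $c\mapsto c+1$ for
$\min B\le c<y$, and $y\mapsto\min B$. This sends $[w|A]$ to $\pm[w|A]$ and
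$[v|B]$ to $[v|B']$, where $B'$ is an interval. Thus the entries of $A$ stay in
place, while the entries of $B$ to the left of the gap slide one step to the
right. Conditions (i) and (ii) together become exactly the condition of
Theorem~\ref{taylor}. So again $[U]$ expands in straight fillings.

These have distinct initial monomials, so the smallest $m(S)$ in the expansion
occurs in $[U]$. Hence $m(S)\succeq m(U)$ for every $S$ that appears. If equality
holds, then $m(U)$ does not vanish. Repeated use of Lemma~\ref{flip} turns $U$
into a straight filling, and this is $S$ by Theorem~\ref{unique}.
\end{proof}

\medskip\noindent\textbf{Algorithm.}
Let $T$ be row-standard. If $T$ is straight, return it. Otherwise choose two
rows with a flippable inversion, expand them by Lemma~\ref{two-rows}, and apply
the algorithm to each resulting tableau.
\medskip

Each step increases $m(T)$, or fixes $m(T)$ and decreases
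$\operatorname{inv}(T)$. There are finitely many tableaux, so the algorithm
terminates. We have proved the following.

\begin{theorem}\label{straight-basis}
Let $D$ be nearly row-convex and let $L$ be any alphabet. The straight tableaux
form a triangular basis of $S^D(L)$, and they have distinct initial monomials
for every diagonal term order. The algorithm expands any generator in this
basis, changing two rows at a time. \qed
\end{theorem}

The applications in \cite[\S\S6--7]{Ta} extend as well.

\begin{corollary}
Let $g_c\le f_c$ be weakly increasing sequences of letters, and set $(a|c)=0$
unless $g_c\le a\le f_c$. The image of $S^D(L)$ has a basis given by the straight
tableaux whose entries obey these bounds.
\end{corollary}
\begin{proof}
These tableaux keep their initial monomials. If a row-standard tableau violates
a bound, so does every rearrangement of its rows, and it maps to zero.
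\end{proof}

\begin{corollary}
Let $L$ be negative, and introduce a variable $t_R$ for each distinct row of
$D$. Over any field, the minors $t_R[w|R]$ form a {\sc sagbi} basis of the algebra
they generate, and the ideal of relations among them has a quadratic Groebner basis.
\end{corollary}
\begin{proof}
Each graded piece is the module of a shape made by repeating or omitting rows
of $D$, so the first claim follows from Theorem~\ref{straight-basis}.

A monomial in the generators is a tableau up to permuting equal rows. For each
quadratic monomial with no straight arrangement, take the relation of
Lemma~\ref{two-rows} and mark that monomial. A reduction by these relations
increases $m$, or fixes $m$ and decreases the least value of
$\operatorname{inv}$ over all arrangements. A marking for which reduction always
terminates is induced by a monomial order \cite[Theorem~3.12]{St}. Two equal rows
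are straight exactly when the upper filling is entrywise at most the lower one.
So every irreducible monomial has a straight arrangement, and the irreducible
monomials are independent in the algebra.
\end{proof}

\section{The converse}\label{s:converse}

In this section $L=\{1,2,\dots\}$ is negative and coefficients lie in $\Q$. A
set of row-standard tableaux of shape $D$ is \emph{local} if it is defined by
forbidding certain fillings of pairs of rows.

\begin{theorem}\label{converse}
The following are equivalent for a shape $D$.
\begin{enumerate}
\item[(a)] Some permutation of the columns makes $D$ nearly row-convex.
\item[(b)] There are a term order and a local set $\mathcal T$ such that the
elements $[T]$, $T\in\mathcal T$, form a basis of $S^D(L)$ and have distinct
initial monomials.
\end{enumerate}
\end{theorem}

Theorem~\ref{straight-basis} shows that (a) implies (b). Assume (b) for the rest
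of the section.

Each pair of letters $a<b$ orders the columns $c$ of $D$ according to the size of
$(a|c)/(b|c)$. By Ramsey's theorem, all pairs from some infinite set of letters
give the same order. Restrict to these letters and number the columns in that
order. Then (b) still holds, and the term order is diagonal. It follows that
\begin{equation}\label{star}
\parbox{0.8\textwidth}{the initial monomial of every nonzero element of $S^D(L)$
is the column content of a row-standard tableau of shape $D$.}
\end{equation}
Moreover, $\mathcal T$ contains exactly one tableau with each such column content.

\begin{lemma}\label{inherit}
Property \eqref{star} holds for the shape formed by any two rows $A,B$ of $D$.
\end{lemma}
\begin{proof}
Let $f$ lie in the module of these two rows and have initial monomial $u$. Take
$n$ at least as large as every letter in $f$ and every row length of $D$.
Encode a monomial by the array $\chi(c,t)$, $0\le t\le n$, which counts its
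factors $(a|c)$ with $a\le t$. The increasing fillings of a row $R$ by letters
at most $n$ are the integer points of a polytope $P_R$. It is defined by
$\chi(c,t)=0$ for $c\notin R$ and, for columns of $R$, by
\[
0=\chi(c,0)\le\dots\le\chi(c,n)=1,\qquad
\chi(d,t)\le\chi(c,t-1)\quad(c<d).
\]

Suppose that $\chi_u\notin P_A+P_B$. Choose a linear function $\omega$ which is
smaller at $\chi_u$ than anywhere on $P_A+P_B$. Fill each other row so as to
minimize $\omega$, and multiply $f$ by the corresponding minors. Then $\omega$
is smaller on the initial monomial of the product than on any row-standard
tableau with letters at most $n$. This contradicts \eqref{star}.

So $\chi_u=\alpha+\beta$ with $\alpha\in P_A$ and $\beta\in P_B$. Round $\alpha$
down and $\beta$ up. This preserves the defining inequalities and the sum, and
gives the required tableau.
\end{proof}

\begin{lemma}\label{pairs}
If a row $A$ meets a row $B$ and contains a gap of $B$, then $A\supset B$, and $A$
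contains no other gap of $B$.
\end{lemma}
\begin{proof}
Let $y\in A$ be a gap of $B$, and suppose $B\not\subset A$. Take any
$c\in A\cap B$ and $d\in B-A$. By Lemma~\ref{merge}, the element
$[I|A\cup B][J|A\cap B]$ lies in the module of the rows $A,B$. Suppose $y,d>c$, and
choose all letters of $J$ larger than all letters of $I$. The initial monomial
has a letter of $J$ in column $c$, but none in columns $y$ and $d$. No
row-standard filling of $A,B$ has this property, contrary to Lemma~\ref{inherit}.
The case $y,d<c$ is symmetric. So $c$ lies between $y$ and $d$ for all choices of
$c$ and $d$. Then all of $B$ lies on one side of $y$, which is false. Hence
$A\supset B$.

Renumber the columns so that $A=\{1,\dots,n\}$ and $B=\{b_1<\dots<b_s\}$. If $A$
contains two gaps of $B$, there is a set $K\subseteq\{b_1+2,\dots,b_s-1\}$ of
size $s-1$. Consider the fillings which use the letters of $K$ twice and the
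other letters of $\{1,\dots,n+1\}$ once. The row-standard ones are the $n-s+2$
tableaux $T_k$, $k\notin K$, in which $A$ omits $k$ and $B$ holds $K\cup\{k\}$.
We have
\[
m(T_{b_1})=m(T_{b_1+1}),\qquad m(T_{b_s})=m(T_{b_s+1}),
\]
so at most $n-s$ column contents occur. To find the dimension of the span of the
$[T_k]$, move $B$ to the first $s$ columns. Then every $T_k$ except $T_1$ has
weakly increasing columns, so the dimension is at least $n-s+1$ by
Theorem~\ref{taylor}. This contradicts Lemma~\ref{inherit}.
\end{proof}

\begin{lemma}\label{triples}
Let $x<z$ be neighbouring columns of a row $B$. Suppose that a row $A$ meets $B$
and contains a column $y$ with $x<y<z$.
\begin{enumerate}
\item[(1)] A row containing $x$ or $z$ has no column other than $y$ strictly
between $x$ and $z$.
\item[(2)] Every row containing $y$ contains $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{pairs}, $A\supset B$, and any other column between $x$ and $z$ is a
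gap of $A$. A row violating (1) would therefore contain $A$, and so would contain
two gaps of $B$. This proves (1).

A row containing $y$ and one of $x,z$ contains $B$. Let $\mathcal A$, $\mathcal B$
and $\mathcal C$ be the sets of rows meeting $\{x,y,z\}$ in $\{x,y,z\}$,
$\{x,z\}$ and $\{y\}$, and let $p,q,r$ be their sizes. We have $p,q>0$, and we must
show that $r=0$. Suppose that $r>0$.

Assign letters to columns in the following increasing order. First comes one
letter for each column to the left of $y$ other than $x$, from left to right. Next
come six letters $x'<y'<z'<x''<y''<z''$, two for each of $x,y,z$. Last comes one
letter for each column to the right of $y$ other than $z$. Consider tableaux in
which every column uses only its own letters. By (1), such a tableau is
row-standard exactly when no row has a doubly primed letter before a singly
primed one.

Among these row-standard tableaux, let $\mathcal U$ consist of those minimizing
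the number of $x'$ minus the number of $z'$. Membership in $\mathcal U$ depends
only on column content. In a member of $\mathcal U$, each row of
$\mathcal A\cup\mathcal B\cup\mathcal C$ uses only single primes or only double
primes, and the other rows are forced. So $\mathcal U$ is indexed by the triples
$(\alpha,\beta,\gamma)$ of subsets of $\mathcal A,\mathcal B,\mathcal C$ which
record the rows with single primes. The column content amounts to the pair
$(|\alpha|+|\beta|,\,|\alpha|+|\gamma|)$.

Given three members of $\mathcal T\cap\mathcal U$, form a tableau by majority vote
in each row. Any two of its rows agree with one of the three members, so by
locality it belongs to $\mathcal T$. The members of $\mathcal T$ with contents
$(0,0)$, $(p,p+r)$ and $(q+1,1)$ must be
\[
(\emptyset,\emptyset,\emptyset),\qquad(\mathcal A,\emptyset,\mathcal C),\qquad
(\alpha,\mathcal B,\emptyset),
\]
with $|\alpha|=1$. Their majority is $(\alpha,\emptyset,\emptyset)$. The members
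with contents $(1,0)$, $(0,1)$ and $(p+q,p+r)$ must be
\[
(\emptyset,\beta,\emptyset),\qquad(\emptyset,\emptyset,\gamma),\qquad
(\mathcal A,\mathcal B,\mathcal C),
\]
with $|\beta|=|\gamma|=1$. Their majority is $(\emptyset,\beta,\gamma)$. So
$\mathcal T$ has two members with content $(1,1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Join two columns when some row contains both. We may place the connected
components side by side, keeping the order within each. So it suffices to treat
one component, with its columns numbered consecutively.

A \emph{step} is a pair $x<z$ of neighbouring columns of some row. Call it
\emph{short} if no row contains $x$, $z$ and a column between them. By induction
on $z-x$, the ends of any step are joined by a path of short steps. If $(x,y)$ and
$(x,z)$ are steps with $y<z$, then $(x,z)$ is not short, by Lemma~\ref{pairs}. So at
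most one short step leaves each column, and likewise at most one enters it. By
connectedness, the short steps are exactly the pairs $(c,c+1)$.

Now let $(x,z)$ be a step of $B$ with $z>x+1$. It is not short, so
Lemma~\ref{triples} applies for some $y$. Since $(x,x+1)$ and $(z-1,z)$ are steps,
part (1) gives $x+1=y=z-1$. By part (2), every row through a gap of $B$ contains $B$.

Finally, suppose $B$ has two gaps $y,y'$, and take rows $A\ni y$ and $A'\ni y'$.
Both contain $B$. By Lemma~\ref{pairs}, $y'$ is a gap of $A$, and hence
$A'\supset A$. Then $A'$ contains two gaps of $B$, which is impossible.
\end{proof}

Locality was used only in Lemma~\ref{triples}(2). We do not classify the shapes
which satisfy \eqref{star} alone.

\section{Northwest shapes, forests and a branching rule}\label{s:peel}

A shape is \emph{northwest} if its rows and columns can be ordered so that
\begin{equation}\label{nw}
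R'\cap\{1,\dots,\max R\}\subseteq R\qquad\text{whenever $R$ is above $R'$.}
\end{equation}
Row-convex shapes are northwest, as one sees by sorting the rows by their left
ends. A shape is a \emph{forest} if its bipartite graph, with an edge $Rc$ for
each cell $(R,c)$, has no cycle. Both classes are closed under transposition.

We build bases by removing one letter at a time. Let $d_D(J)$ be the number of
rows containing a set of columns $J$. Let $Z$ be a set of columns, thought of as
those closed to the current letter. A row is \emph{free} if it misses $Z$. A set
$J$ is \emph{blocked} if $d_D(J)=0$, or if some $z\in Z$ lies in every row
containing $J$. We write $Z+c$ for $Z\cup\{c\}$.

\begin{definition}\label{system}
A \emph{peeling system} is a set $\mathcal P$ of pairs $(D,Z)$ with the following
properties. If $(D,Z)\in\mathcal P$, then $(D,\emptyset)$ and $(D^t,\emptyset)$
lie in $\mathcal P$. If also $D$ has a nonempty column outside $Z$, then one such
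column $c$ is chosen, $(D,Z+c)\in\mathcal P$, and either
\begin{enumerate}
\item[(a)] $\{c\}$ is blocked, or
\item[(b)] a free row $R\ni c$ is chosen, every $J\ni c$ with $J\not\subseteq R$ is
blocked, and $(D-(R,c),\,Z+c)\in\mathcal P$.
\end{enumerate}
We say that $D$ belongs to $\mathcal P$ if $(D,\emptyset)\in\mathcal P$.
\end{definition}

The next two constructions are modelled on the corner cells of Reiner and
Shimozono \cite{RS} and on the almost perfect matchings of Liu \cite{Li1}.

\begin{proposition}
The northwest shapes belong to a peeling system.
\end{proposition}
\begin{proof}
Ignore empty rows. Sort the rest lexicographically as increasing words, with a
prefix coming first. This preserves \eqref{nw}, since a pair satisfying \eqref{nw}
is out of order only when $R'$ is a prefix of $R$. Let $b(j)$ be the position of
the lowest row containing column $j$. Rank the nonempty columns lexicographically
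by $(b(j),j)$. Admit $(D,Z)$ if the nonempty columns in $Z$ form an initial
segment of this ranking. Choose the next column $c$, and let $R$ be the lowest
row containing it.

Suppose that $R$ contains some $z\in Z$. Then $b(z)=b(c)$ and $z<c$. By \eqref{nw},
every row containing $c$ contains $z$, so (a) holds.

Suppose that $R$ is free. Let $c\in J$ and $j\in J-R$. To show that $J$ is
blocked, we may assume that $J$ misses $Z$ and lies in some row. Then $b(j)>b(c)$,
so $j>\max R$ by \eqref{nw}. The lowest row $R'$ containing $J$ is above $R$, and
\eqref{nw} gives $R\subset R'$. As $R$ is not a prefix of $R'$, there is
$z\in R'-R$ with $z<\max R$. No row below $R$ contains $z$, so $z\in Z$. Every row
containing $J$ is weakly above $R'$ and extends beyond $z$, so it contains $z$.
Thus $J$ is blocked.

Deleting $(R,c)$ preserves \eqref{nw}, because this cell is lowest in its column.
Afterwards, the columns of $Z+c$ meet only rows which were above $R$. Every other
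nonempty column meets $R-c$ or a row which was below $R$. If $c<\max R$, then on
sorting again $R-c$ stays below all rows which were above $R$. If $c=\max R$, then
each $j\in R-c$ has $b(j)>b(c)$, so it meets a row which was below $R$. In both
cases $Z+c$ gives an initial segment of the new ranking.
\end{proof}

\begin{proposition}
The forests belong to a peeling system.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the subgraph on the free rows and the nonempty columns outside
$Z$. Call a column of $\Gamma$ \emph{inner} if it lies in at least two rows of $D$.
Call it \emph{exposed} if it is inner and lies in exactly one free row. Admit
$(D,Z)$ if every inner column lies in a free row and each component of $\Gamma$
has at most one exposed column. This holds for $Z=\emptyset$.

Choose $c$ to be exposed if possible. Otherwise choose a column of $\Gamma$ lying
in at most one free row of length at least two; one exists because $\Gamma$ is a
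forest. If $c$ lies in no free row, it lies in just one row of $D$. Then (a) holds,
and adding $c$ to $Z$ only removes an isolated vertex from $\Gamma$.

Otherwise let $R$ be a longest free row containing $c$. Any other free row
containing $c$ has length one. A set $J\ni c$ with $J\not\subseteq R$ has at least
two columns, so it lies in at most one row, and that row is not free. Thus $J$ is
blocked.

The component of $c$ has no exposed column other than possibly $c$. When $c$ is
added to $Z$, each column of $R-c$ loses one free row, and no other column outside
$Z+c$ is affected. The inner ones had at least two free rows, and they now lie in
different components. So $(D,Z+c)$ is admitted. If $(R,c)$ is also deleted, then
$R-c$ stays free and no remaining column is affected. That pair is admitted too.
\end{proof}

Fix a peeling system. Define an ordered list $\mathcal H(D,Z)$ of sets of cells as
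follows. If $Z$ contains all nonempty columns, its only member is $\emptyset$. In
case (a), it is $\mathcal H(D,Z+c)$. In case (b), it is $\mathcal H(D,Z+c)$ followed
by the sets
\[
\{(R,c)\}\cup E,\qquad E\in\mathcal H(D-(R,c),\,Z+c).
\]
Each member lies in free rows and has at most one cell in each column. The
\emph{horizontal strips} of $D$ are the members of $\mathcal H(D,\emptyset)$. The
\emph{vertical strips} are the transposes of the horizontal strips of $D^t$, listed
in the opposite order.

\begin{definition}
Let $a$ be the first letter of $L$. A tableau is \emph{peeled} if $a$ occupies a
strip $E$, horizontal for positive $a$ and vertical for negative $a$, and the rest
is a peeled tableau of shape $D-E$ on $L-a$. The empty tableau is peeled.
\end{definition}

\begin{lemma}\label{strips}
Let $E,E'$ be two horizontal or two vertical strips. Let $F\subseteq D$ have as
many cells as $E$ in each row and as many cells as $E'$ in each column. Then
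$E'\le E$, and if $E'=E$ then $F=E$. Consequently the peeled tableaux form a
triangular set.
\end{lemma}
\begin{proof}
By transposition it suffices to treat $\mathcal H(D,Z)$, and we follow its
recursive definition. Only case (b) needs an argument. If $(R,c)\notin E$, the rows
of $E$ miss $c$. So $F$ and $E'$ have no cell in column $c$, and induction applies.
If $(R,c)\in E-E'$, then $E'<E$. If $(R,c)$ lies in both, then $F$ has a cell in
column $c$. The only row of $E$ containing $c$ is $R$, so this cell is $(R,c)$.
Delete it and apply induction.

Order the peeled tableaux lexicographically by their successive strips. By
\eqref{expand}, the coefficient of $m(T')$ in $[T]$ is a signed count of the
tableaux with the row contents of $T$ and the column contents of $T'$. Apply the
first assertion letter by letter. There is no such tableau if $T'>T$, and exactly
one if $T'=T$.
\end{proof}

To bound the rank we use orders of vanishing. This is in the spirit of the
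descriptions of products of determinantal ideals as intersections of powers in
\cite{BC}.

\begin{lemma}\label{bound}
If $L$ is positive, the rank of $S^D(L)$ is at most the number of peeled tableaux.
\end{lemma}
\begin{proof}
Work over $\Q$. For a nonzero vector $\xi=(\xi_j)$ with finite support $J$, let
$\mathfrak p_\xi$ be the ideal generated by the elements
$(l|\xi)=\sum_j\xi_j(l|j)$, $l\in L$. Let $a$ be the first letter. Let $N(D,Z)$
be the space of all $f$ such that
\begin{itemize}
\item $f$ has degree $d_D(\{j\})$ in each column $j$;
\item $f$ does not involve $(a|z)$ for any $z\in Z$;
\item $f\in\mathfrak p_\xi^{\,d_D(J)}$ for every $\xi$.
\end{itemize}
Since $[w|R]$ is alternating and multilinear in the columns, it lies in
$\mathfrak p_\xi$ whenever $J\subseteq R$. Hence $S^D(L)\subseteq N(D,\emptyset)$.

Let $c$ be the chosen column and let $\partial$ be the odd derivation
$\partial/\partial(a|c)$. Its kernel on $N(D,Z)$ is $N(D,Z+c)$. Let $f\in N(D,Z)$ and
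$d=d_D(J)$. We always have $\partial f\in\mathfrak p_\xi^{d-1}$, and
$\partial f\in\mathfrak p_\xi^{d}$ if $c\notin J$. We claim that
$\partial f\in\mathfrak p_\xi^{d}$ also when $c\in J$ and $J$ is blocked.

We may assume $d>0$. Let $z\in Z$ lie in every row containing $J$, and form $\xi'$
by adding a scalar $t$ to $\xi_z$. If $\xi'_z\ne0$, then $f\in\mathfrak p_{\xi'}^d$.
The substitution
\[
(a|z)\mapsto(a|z)-(a|\xi')/\xi'_z
\]
fixes $f$ and kills $(a|\xi')$. So $f$ lies in the $d$th power of the ideal generated
by the $(l|\xi')$ with $l\ne a$. These are killed by $\partial$, and thus
$\partial f\in\mathfrak p_{\xi'}^d$. Because $\xi'_c=\xi_c\ne0$, we can use the
$(l|\xi')$ as variables in place of the $(l|c)$. This expresses membership in
$\mathfrak p_{\xi'}^d$ by polynomial equations in $t$. They hold for infinitely
many $t$, and hence for $t=0$. The claim follows.

In case (a), take $J=\{c\}$. The claim forces $\partial f=0$, since $\partial f$ has
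degree $d-1$ in column $c$. In case (b), the claim shows that
$\partial f\in N(D-(R,c),Z+c)$, so
\[
\dim N(D,Z)\le\dim N(D,Z+c)+\dim N(D-(R,c),\,Z+c).
\]
These are the recursions defining $\mathcal H(D,Z)$. When $Z$ contains all nonempty
columns, $N(D,Z)$ is the space $N(D,\emptyset)$ for the alphabet $L-a$. Induction on
$|L|$ completes the proof.
\end{proof}

\begin{theorem}\label{peeled-basis}
Let $D$ be a northwest shape, a forest, or any other shape belonging to a peeling
system. For every alphabet $L$, the peeled tableaux form a triangular basis of
$S^D(L)$.
\end{theorem}
\begin{proof}
For positive $L$ this follows from Lemmas~\ref{strips} and~\ref{bound}. In general
we need only compute the rank, for which we use the standard description by Young
symmetrizers (see \cite{BR}).

Let $D$ have $n$ cells. Let $y_D\in\Q S_n$ be the product of its row symmetrizer and
its column antisymmetrizer. Let $V$ have basis $L$, with positive letters even and
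negative letters odd. Then $\Q\otimes S^D(L)\cong V^{\otimes n}y_D$. Put
$s_D=\sum_\lambda r_\lambda s_\lambda$, where $r_\lambda$ is the rank of $y_D$ on the
irreducible representation $\lambda$. The part of $V^{\otimes n}$ in which each
letter $l$ occurs $\nu_l$ times has Frobenius characteristic
\[
g_\nu=\prod_{l\text{ positive}}h_{\nu_l}\prod_{l\text{ negative}}e_{\nu_l}.
\]
So the corresponding part of $S^D(L)$ has rank $\langle s_D,g_\nu\rangle$. The
anti-automorphism $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma^{-1}$ takes $y_D$
to $y_{D^t}$. Hence the involution $h_k\leftrightarrow e_k$ takes $s_D$ to $s_{D^t}$.

The positive case gives
\[
\langle s_D,h_kg\rangle=\sum_E\langle s_{D-E},g\rangle,
\]
summed over horizontal strips with $k$ cells, whenever $g$ is a product of $h$'s.
By linearity this holds for all $g$. Transposing gives the same identity for $e_k$
and vertical strips. By induction on $|L|$, the number $\langle s_D,g_\nu\rangle$
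counts the peeled tableaux with letter multiplicities $\nu$.
\end{proof}

To expand $f\in S^D(L)$, find the largest peeled $T$ for which $m(T)$ occurs in $f$,
subtract the multiple of $[T]$ which removes that term, and repeat.

\begin{corollary}\label{branching}
Let $E_1<\dots<E_k$ be the strips available to the first letter $a$. There is a
filtration $0=F_0\subseteq\dots\subseteq F_k=S^D(L)$ over $\Z$, by modules for the
general linear superalgebra of $L-a$, with
$F_i/F_{i-1}\cong S^{D-E_i}(L-a)$.
\end{corollary}
\begin{proof}
Let $F_i$ be spanned by all $[T]$ in which $a$ occupies one of $E_1,\dots,E_i$. Write
the factors involving $a$ on the right, and let $\phi_i$ take the coefficient of
$\prod_{(R,c)\in E_i}(a|c)$. Polarizations of the other letters preserve $F_i$ and
commute with $\phi_i$. By Lemma~\ref{strips}, $\phi_i$ kills $F_{i-1}$ and maps $F_i$
onto $S^{D-E_i}(L-a)$. It takes the peeled tableaux with first strip $E_i$ to the
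peeled basis, up to signs. If $f\in F_i$ and $\phi_if=0$, then $\phi_jf=0$ for all
$j\ge i$. So the expansion of $f$ in the peeled basis lies in $F_{i-1}$.
\end{proof}

\section{General shapes and the characteristic}\label{s:torsion}

Fix a prime $p$. In this section all letters are negative. We find polynomials $f$
such that $pf$ lies in a Specht module and $f$ does not.

Put $\rho=p+1$. Let $K$ be a set of $2p+3$ columns, identified with the vectors
\[
e_1,\dots,e_\rho,\qquad u=e_1+\dots+e_\rho,\qquad v_j=u-e_j\quad(1\le j\le\rho)
\]
of $\F_p^\rho$. This is Lazarson's matroid \cite{La}; for $p=2$ it is the Fano plane.
It is connected and has no loops. The words basis, circuit and dependent will refer
to this matroid. For any row $R$, put
\[
\eta(R)=|R\cap K|-\operatorname{rank}(R\cap K).
\]

Regard a shape as the sum of its rows in the free abelian group on symbols
$\langle R\rangle$, where $\langle\emptyset\rangle=0$, and extend $\eta$ linearly.
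The operation of Lemma~\ref{merge} adds the element
\[
\delta(A,B)=\langle A\cup B\rangle+\langle A\cap B\rangle-\langle A\rangle-\langle B\rangle.
\]
Let $\delta_1,\dots,\delta_s$ be the elements $\delta(A,B)$ with $A,B\subseteq K$ and
$\eta(\delta(A,B))=0$. For $R\subseteq K$, let $\overline R$ be the class of
$\langle R\rangle-\sum_{j\in R}\langle\{j\}\rangle$ modulo the subgroup they generate.

\begin{lemma}\label{circuits}
The class $\overline C$ is the same for all circuits $C$.
\end{lemma}
\begin{proof}
Adding one column at a time shows that independent sets have class zero. Let
$C\ne C'$ be circuits whose union $U$ has $\eta(U)=2$. Their intersection is
independent, so $\overline C+\overline{C'}=\overline U$. If they meet, circuit
elimination gives a third circuit $C''\subset U$. Every proper subset of $U$ has
$\eta\le1$, so any two of the three circuits have union $U$. Hence
$\overline C=\overline U-\overline{C''}=\overline{C'}$.

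This applies to any two intersecting fundamental circuits of a basis. Since the
matroid is connected, all fundamental circuits of a basis have the same class. Two
bases which differ by one exchange share a fundamental circuit. Any two bases are
joined by exchanges, and every circuit is fundamental for some basis.
\end{proof}

\begin{lemma}\label{identity}
There is a product $G=\prod_i[I_i|B_i]$, in which the $B_i$ are bases covering $K$
and the $I_i$ are disjoint sets of letters, such that $pG$ lies in the ideal of
$\Z[X]$ generated by the minors $[I|C]$ with $C$ a circuit.
\end{lemma}
\begin{proof}
Let $Y$ be a generic $\rho\times K$ matrix, and work in the $\Z$-algebra generated
by its maximal minors. Let $\pi$ be the product of the minors on bases, and let
$\mathfrak d$ be the ideal generated by the minors on dependent sets. Invert $\pi$,
and multiply $Y$ by the inverse of its submatrix on $e_1,\dots,e_\rho$. Call the
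entries of the remaining columns $u_i$ and $v_{ij}$.

The $u_i$, and the $v_{ij}$ with $i\ne j$, are units. Modulo $\mathfrak d$ we have
$v_{jj}=0$. We also have $u_iv_{kj}=u_kv_{ij}$ for $i,k\ne j$, because
$\{e_j,u,v_j\}$ is dependent. So $v_{ij}=u_i\lambda_j$ for $i\ne j$, where $\lambda_j$
is a unit. The vectors $v_j$ sum to zero in $\F_p^\rho$, so modulo $\mathfrak d$,
\[
0=\det(v_{ij})=\pm\,p\prod_iu_i\prod_j\lambda_j.
\]
Hence $p\pi^k\in\mathfrak d$ for some $k\ge1$.

Write $p\pi^k$ as an integer combination of products of maximal minors, each with a
dependent factor. By homogeneity we may take all products to have the same number
of factors as $\pi^k$. Choose disjoint $\rho$-sets of letters $I_1,I_2,\dots$. In
every product on both sides, replace the $i$th factor by the minor of $X$ on the
letters $I_i$ and the same columns. This turns $\pi^k$ into a product $G$ of the
required form.

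The difference of the two sides vanishes under the substitution $X=WY$, with $W$
generic, since every product acquires the same factor $\prod_i\det W_{I_i}$. The
kernel of this substitution over $\Z$ is generated by the minors of size $\rho+1$
\cite[Theorem~7.2]{BV}. So $pG$ lies in the ideal generated by minors on dependent
sets. Laplace expansion reduces these to minors on circuits.
\end{proof}

Say that a nonempty set of rows \emph{isolates} $R\subseteq K$ if each of them meets
$K$ in $R$ and their intersection is $R$. For example, a row equal to $R$ isolates it.

\begin{theorem}\label{torsion}
There is a number $\kappa$, depending only on $p$, with the following property.
Suppose that each nonempty $R\subseteq K$ is isolated by $\kappa$ disjoint sets of
rows of $D$. Then there is an integer polynomial $f$ such that $pf$ lies in the
Specht module of $D$ and $f$ does not. Hence the generators of the Specht module
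span a space of smaller dimension over $\F_p$ than over $\Q$.
\end{theorem}
\begin{proof}
For a circuit $C$, let $D_C$ consist of the row $C$ and enough one-cell rows to give
the same column degrees as $G$. Taking homogeneous components in
Lemma~\ref{identity}, we get
\[
pG\in\sum_C S^{D_C}(L).
\]
Fix a circuit $C_0$. By Lemma~\ref{circuits},
$D_C-D_{C_0}=\sum_in_{C,i}\delta_i$ for some integers $n_{C,i}$. Let $N$ bound their
absolute values, and let $\kappa$ be $4Ns$ plus the number of rows of $D_{C_0}$.

Apply Lemma~\ref{merge} repeatedly within each isolating set, until its intersection
appears as a row. This gives a shape $D^*$ with $S^{D^*}(L)\subseteq S^D(L)$ and
$\eta(D^*)=\eta(D)$, in which every nonempty subset of $K$ occurs at least $\kappa$
times. Then
\[
P=D^*+N\sum_i\delta_i-D_{C_0}
\]
has nonnegative coefficients, so it is a shape, and $\eta(P)=\eta(D)-1$. For each
circuit $C$,
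\[
P+D_C=D^*+\sum_i(N+n_{C,i})\,\delta_i.
\]
So $P+D_C$ arises from $D^*$ by at most $2Ns$ operations of Lemma~\ref{merge}, and
$D^*$ has enough rows to carry them out. Hence $S^{P+D_C}(L)\subseteq S^D(L)$. Fill
$P$ with distinct letters not used in $G$, let $H$ be the corresponding product of
minors, and put $f=GH$. Then $f$ has degree one in each of its letters, and
$pf\in S^D(L)$.

To see that $f\notin S^D(L)$, we evaluate at an integer matrix. Let $\Lambda$ be the
lattice of integer vectors, indexed by the columns of $D$, whose restriction to $K$
is given modulo $p$ by a linear form on $\F_p^\rho$. Assign to each letter a vector
in $\Lambda$ as its row of $X$. The matrix of a minor $[I|R]$ then has corank at least
$\eta(R)$ modulo $p$, so the minor is divisible by $p^{\eta(R)}$. Thus every element
of $S^D(L)$ takes a value divisible by $p^{\eta(D)}$.

Any one minor $[I|R]$ can be given the value $\pm p^{\eta(R)}$. Indeed, choose a
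maximal independent set $B\subseteq R\cap K$. Use $|B|$ vectors of $\Lambda$ which
restrict to the identity matrix on $B$, then $p$ times the unit vectors on
$(R\cap K)-B$, and finally the unit vectors on $R-K$. The factors of $f$ have
disjoint sets of letters, so we can do this for all of them at once. Then $G=\pm1$
and $H=\pm p^{\eta(D)-1}$. Hence $f\notin S^D(L)$.

The last assertion follows from the Smith normal form of the matrix expressing the
generators in terms of monomials.
\end{proof}

In particular, the conclusion holds for the shape on $2p+3$ columns in which each
nonempty set of columns occurs $\kappa$ times. Such examples are in fact typical.

\begin{corollary}\label{random}
Fix a prime $p$. Among all shapes in an $n\times n$ square, the proportion whose
Specht module has smaller dimension over $\F_p$ than over $\Q$ tends to $1$ as
$n\to\infty$.
\end{corollary}
\begin{proof}
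Choose the shape uniformly at random, and let $K$ be its first $2p+3$ columns. With
probability tending to $1$, each $R\subseteq K$ is the intersection with $K$ of at
least $n/2^{2p+4}$ rows. Without looking at the other columns, choose from these
rows $\kappa$ disjoint sets of size $t=\lfloor n/(2^{2p+4}\kappa)\rfloor$. Each set
fails to isolate $R$ with probability at most $n2^{-t}$, which tends to $0$. The
number of sets does not depend on $n$, so Theorem~\ref{torsion} applies.
\end{proof}

For these shapes, with at least as many letters as cells, no set of tableaux gives
a basis of the Schur module both over $\Q$ and over $\F_p$. In particular there is no
triangular basis, however the monomials are ordered. The argument does not exclude
a set of tableaux which is a $\Z$-basis of $S^D(L)$ but becomes dependent in $\F_p[X]$.

\end{document}
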